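# Optimal squares at temperature 1 in two layers, from one gadget

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furcy, Micka and Summers proved that an $N\times N$ square self-assembles uniquely at temperature 1, in two layers, from $O(\log N/\log\log N)$ tile types. We give a short, self-contained proof. One gadget performs one step of a small finite-state machine. Copies of it wind around a core and fill the square, until the machine stops at side length exactly $N$.

## 1. Introduction

We work in the three-dimensional abstract Tile Assembly Model at temperature 1. A tile type is an unrotatable unit cube with glues on its faces. Growth starts from one seed tile in $\mathbb Z^3$. A tile may attach at an empty cell if one of its positive-strength glues matches the abutting glue of a tile already present. An assembly is *producible* if it can be grown in this way, and *terminal* if no tile can attach to it. Logarithms are binary, and intervals are intervals of integers.

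**Theorem** (Furcy, Micka and Summers [4]). *For every $N$ there is a temperature-1 system with a single seed tile and $O(\log N/\log\log N)$ tile types that has exactly one producible terminal assembly $\alpha$, and*

$$[0,N-1]^2\times\{0\}\subseteq\operatorname{dom}\alpha\subseteq[0,N-1]^2\times\{0,1\}.$$

**Previous work.** Rothemund and Winfree [8] showed that $\Omega(\log N/\log\log N)$ types are needed for almost all $N$, and their argument extends to three dimensions. Adleman, Cheng, Goel and Huang [1] matched this bound in the plane using cooperative binding. At temperature 1 in two layers, Cook, Fu and Schweller [3] achieved $O(\log N)$ and asked for the optimal bound.

The proof in the arXiv version of [4] has three parts: an "optimal encoding" of a bit string (fourteen kinds of gadget), a zig-zag counter (eleven more), and filler regions. The journal version adds a second, more elaborate encoding. Later papers carry optimal encoding over to scaled shapes [5] and thin rectangles [6]. I know of no earlier proof of the theorem that is simpler than that of [4].

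**What is new.** The contribution is the proof, which makes three simplifications.

1. *There is no encoding stage.* The counter starts empty and appends its next digit whenever it underflows. It learns which digit comes next by counting the separators it has just crossed.
2. *There are no return rows or filler regions.* The computation runs in a spiral and lays the square as it goes. One gadget, given by explicit coordinates, reads, writes, fills and turns corners.
3. *Uniqueness takes one check.* Every tile that blocks growth is an ancestor of the tile it blocks.

No outside result is used, and constants are not optimized.

Several ideas are borrowed. Reading a letter by blocking all but one continuation is due to [3]. Unpacking $k$-bit words through shared suffixes follows [9] and [4], which build on [1]. Keeping the index of a digit in the assembly rather than in the glues is also the strategy of [4]. Storing $n$ bits in $O(n/\log n)$ states goes back to Chaitin [2]. Our machine is a variant of an iterated finite-state transducer [7]. Lemma 1 is in the spirit of local determinism [9].

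## 2. A criterion for uniqueness

We specify tile sets as follows. Each non-seed type $t$ has a unit vector $\delta(t)$, the direction in which it grows. Each type $t$ has a set of non-seed *child types*. Their vectors are distinct and, unless $t$ is the seed, different from $-\delta(t)$.

A non-seed type $t$ carries a strength-1 glue labelled $t$ on its *input face*, the face in direction $-\delta(t)$. For each of its child types $s$, a type carries the glue $s$ on the face in direction $\delta(s)$. All other faces match nothing.

Every bond therefore involves exactly one input face. By induction, the input faces of the tiles already present are all covered, so each new tile binds through its own input face. Hence the possible growth steps are exactly these:

> A tile at $x$ with child type $s$ puts a tile of type $s$ at $x+\delta(s)$, if that cell is empty.

We call the tile at $x$ the *parent* of the new tile, and define *ancestors* accordingly.

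**Lemma 1.** *Let $\alpha$ be producible. Suppose that whenever the tile of $\alpha$ at $x$ has a child type $s$, the cell $x+\delta(s)$ holds either a tile of type $s$ or an ancestor of the tile at $x$. Then $\alpha$ is the only producible terminal assembly.*

*Proof.* By hypothesis $\alpha$ is terminal. Let $\beta\subseteq\alpha$ be producible. Then $\beta$ contains all ancestors of its tiles. A growth step from $x$ in $\beta$ fills an empty cell, which is therefore not the cell of an ancestor. So the new tile agrees with $\alpha$. By induction, every producible assembly $\beta$ is contained in $\alpha$.

If $\beta\ne\alpha$, take an order in which $\alpha$ can be grown. The first tile in that order missing from $\beta$ can attach to $\beta$, so $\beta$ is not terminal. ∎

## 3. A machine that stops in pass $T$

The alphabet is $\Sigma=\{0,1,\#,\square,\triangleright,\triangleleft\}$, where $\square$ is a blank. Fix integers $k,T\ge1$ and put $b=2^k$. Write

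$$T-1=\sum_{i=0}^{m-1}d_ib^i,\qquad d_i\in[1,b].$$

Every integer $n\ge0$ has such an expansion: if $n>0$, choose $d_0\equiv n \pmod b$ and continue with $(n-d_0)/b$. Also $m\le1+(\log T)/k$. Let $w_i$ be the number $d_i-1$ written in $k$ bits, least significant first.

The machine has the following states:

- a start state $S$;
- decrementing states $D_0,\dots,D_m$;
- a printing state $P_v$ for each suffix $v$ of a word in $\{0,1\}^k\#$, including the empty suffix $\varepsilon$.

The number of states is at most

$$2^{k+1}+3+(\log T)/k. \tag{1}$$

In the rules below, $c$ denotes a letter.

| state | reads | writes | new state |
|---|---|---|---|
| $S$ | $\square$ | $\square$ | $S$ |
| $S$ | $\triangleright$ | $\triangleright$ | $D_0$ |
| $D_i$ | $0$ | $1$ | $D_i$ |
| $D_i$ | $1$ | $0$ | $P_\varepsilon$ |
| $D_i$, $i<m$ | $\#$ | $\#$ | $D_{i+1}$ |
| $D_i$, $i<m$ | $\square$ | $c$ | $P_v$, where $cv=w_i\#$ |
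| $D_m$ | $\square$ | $\square$ | $D_m$ |
| $P_{cv}$ | $\square$ | $c$ | $P_v$ |
| $P_\varepsilon$ | $c\ne\triangleleft$ | $c$ | $P_\varepsilon$ |
| $P_\varepsilon$ | $\triangleleft$ | $\square$ | $S$ |

A *pass* starts in state $S$ and rewrites a word $u\triangleleft$ from left to right. It is *stuck* if at some letter no rule applies. Otherwise it *succeeds* and outputs a word $u'\square$. The input of the next pass is then defined to be $\square u'\square\triangleleft$. No rule creates or erases $\triangleright$, and no rule writes $\triangleleft$.

**Lemma 2.** *Start from any word $\square^h\triangleright\square^{\ell}\triangleleft$ with $\ell\ge2k+2$. Then passes $1,\dots,T-1$ succeed, and pass $T$ gets stuck at its last letter $\triangleleft$.*

*Proof.* Put $t_j=1+\sum_{i<j}d_ib^i$. We show by induction on $j\le m$ that pass $t_j$ is reached, with an input of the form

$$\square\cdots\square\ \triangleright\ (0^k\#)^j\ \square\cdots\square\ \triangleleft .$$

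This holds for $j=0$. Assume it for some $j<m$.

Each pass adds one letter between the two markers. Moreover $t_j-1\ge(j-1)(k+1)$, since each term $d_ib^i$ with $i\ge1$ is at least $b\ge k+1$. So in pass $t_j$ there are at least $(j+1)(k+1)$ letters between the markers. The pass reaches the first blank after $\triangleright$ in state $D_j$, and it has room to print $w_j\#$. It succeeds and leaves $(1^k\#)^jw_j\#$ after $\triangleright$.

Read these bits as one binary number, least significant first, ignoring the separators. Its value is

$$(b^j-1)+(d_j-1)b^j=d_jb^j-1.$$

While this number is positive, each further pass subtracts 1 from it and succeeds. Thus pass $t_j+d_jb^j=t_{j+1}$ finds $(0^k\#)^{j+1}$, completing the induction.

Finally, pass $t_m=T$ reaches $\triangleleft$ in state $D_m$, where no rule applies. ∎

## 4. The gadget

Fix $r\in[0,35]$, which will adjust the side length modulo 36. Give the letters the following odd codes.

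| $a$ | $0$ | $1$ | $\#$ | $\square$ | $\triangleright$ | $\triangleleft$ |
|---|---|---|---|---|---|---|
| $p(a)$ | 3 | 5 | 7 | 9 | 11 | 13 |

There will be *floor* tiles in layer $z=0$, and *track* tiles and *teeth* in layer $z=1$. The $x$-axis points east and the $y$-axis north.

### Writing

A *slot* is a run of 18 cells on one side of a rectangle, numbered $0,\dots,17$ in the clockwise direction. A track that follows the boundary clockwise *writes $a$* in the slot by avoiding cells $p(a)$ and $p(a)+1$, called the *notch*. From cell $p(a)-1$ it takes one step inward, three steps forward and one step outward. This detour runs alongside cells numbered between 2 and 15. Hence detours in disjoint slots, or on different sides, never meet.

A slot *shows $a$* if, in layer 1, this notch is empty and the five cells $p(e)$ with $e\neq a$ hold track tiles.

### Reading

Let $B=[0,17]^2$. For each rule, with state $q$ and read letter $a$, we define below a gadget $G(q,a)$. It is a rooted tree of cells.

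The *teeth for state $q$* are six tiles at the cells $(p(e),0,1)$, $e\in\Sigma$. The only child type of tooth $e$ is the root of $G(q,e)$, which grows southward. If there is no rule for $(q,e)$, tooth $e$ has no child type. Thus, if the slot $[0,17]\times\{-1\}$ just south of $B$ shows $a$, then tooth $a$ faces the notch and the other five teeth face track tiles.

### Definition of $G(q,a)$

Suppose the rule writes $a'$ and enters state $q'$. Put $p=p(a)$. Let $g=r$ if $a=\triangleright$, and $g=0$ otherwise. The *next block* is $B'=[18+g,35+g]\times[0,17]$. It has its own coordinates, in which $(x,y)$ denotes the cell

$$\varphi(x,y)=\begin{cases}(18+g+x,\ y)&\text{if }a\ne\triangleleft,\\ (18+y,\ 17-x)&\text{if }a=\triangleleft.\end{cases}$$

So after $\triangleleft$ the coordinates make a clockwise quarter turn. The gadget has three parts.

- **Track.** This is a path in layer 1, starting at the root $(p,-1)$. It runs in straight segments
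$$(p,-1)\to(p+1,-1)\to(p+1,2)\to(0,2).$$
It then follows the boundary of $B$ clockwise to $(17,1)$, writing $\triangleleft$ on the west side, $a'$ on the north side and $\square$ on the east side. Its last step is to $(18,1)$.
- **Floor.** This is any spanning tree of the grid $[18,35+g]\times[0,17]$ in layer 0. Its root $(18,1,0)$ is the child of the last track cell.
- **Teeth.** These are the teeth for $q'$, in the coordinates of $B'$. Each is a child of the floor cell beneath it.

The track does not meet itself, because its initial segments lie in $x\le14$, $y\le2$, while every detour lies in $y\ge12$ or in $x\ge16$.

We take every gadget in its four rotations about the vertical axis. Each cell of each rotated gadget gets its own tile type, with directions and child types as described. This is a specification of the kind in Section 2. Gadgets have bounded size, so there are **$O(1)$ tile types per state**.

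```
 17  o o o o o . . o o o o o o o o o o o
 16  o . . . o o o o . . . . . . . . . o
 15  o o . . . . . . . . . . . . . . . o
 14  . o . . . . . . . . . . . . . . . o
 13  . o . . . . . . . . . . . . . . . o
 12  o o . . . . . . . . . . . . . . . o
 11  o . . . . . . . . . . . . . . . . o
 10  o . . . . . . . . . . . . . . . . o
  9  o . . . . . . . . . . . . . . . o o
  8  o . . . . . . . . . . . . . . . o .
  7  o . . . . . . . . . . . . . . . o .
  6  o . . . . . . . . . . . . . . . o o
  5  o . . . . . . . . . . . . . . . . o
  4  o . . . . . . . . . . . . . . . . o
  3  o . . . . . . . . . . . . . . . . o
  2  o o o o o . . . . . . . . . . . . o
  1  x . . . o . . . . . . . . . . . . o Z
  0  . . . t o t . t . t . t . t . . x .
 -1  = = = A o = = = = = = = = = = = = =
 -2      = = = =
     0     3   5   7   9   11  13      17
```

*Figure 1. Layer 1, reading 0 and writing 1. The track runs from A to Z along the cells o. The teeth t and the older track = are already present. The previous track may have ended at either cell x.*

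Call $B$ *ready in state $q$* if its layer 0 is full and its layer 1 holds the teeth for $q$ and nothing else, except possibly at $(0,1)$ and $(16,0)$.

**Lemma 3.** *Suppose that $B$ is ready in state $q$, that the slot just south of $B$ shows $a$, and that there is a rule for $(q,a)$. Suppose also that no tile has $x\ge18$ and $0\le y\le17$. Then all of $G(q,a)$ can grow from tooth $a$. Afterwards the west, north and east sides of $B$ show $\triangleleft$, $a'$ and $\square$, and $B'$ is ready in state $q'$ in its own coordinates.*

*Proof.* The first two track cells form the empty notch. The track meets row 0 only in the even column $p+1\le14$. It meets row 1 only in columns $p+1$, 17 and 18. So it avoids the teeth, $(0,1)$ and $(16,0)$. All cells of the gadget outside $B$ and the notch lie in the empty region to the east. Hence the whole gadget can grow.

The three new notches contain neither track cells nor earlier tiles, so the three sides show the stated letters. The floor covers $B'$. Apart from the new teeth, the only tile that can lie in layer 1 of $B'$ is the one at $(18,1)$. This cell is $\varphi(16,0)$ if $a=\triangleleft$. Otherwise it is $\varphi(0,1)$ if $g=0$, and it lies outside $B'$ if $g>0$. ∎

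## 5. The spiral

A side of a rectangle *shows a word* if it is divided, clockwise, into slots showing the letters of the word, with $r$ spare cells after the slot showing $\triangleright$.

An assembly is in *position* $(u_1,u_2,u_3,u_4)$, with rectangle $R$, if the following hold after a rotation and translation of coordinates.

- The northwest cell of $R$ is $(0,-1)$.
- The north, east, south and west sides of $R$ show $u_1,u_2,u_3,u_4$.
- The floor is exactly $R\cup B$, and all other tiles lie directly above the floor.
- $B$ is ready in state $S$.

Let $R^+$ be $R$ together with a strip of 18 more rows along its north side.

**Lemma 4.** *Consider an assembly in position $(u\triangleleft,u_2,u_3,u_4)$, where $u$ does not contain $\triangleleft$. One gadget for each step of the pass on $u\triangleleft$ can be grown, each from a tooth of the most recent set, with the following result.*

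*(a) If the pass succeeds with output $u'\square$, the assembly reaches position*

$$(\square u_2,\ u_3,\ u_4\triangleleft,\ u'\square)$$

*with rectangle $R^+$.*

*(b) If the pass is stuck at $\triangleleft$, the floor becomes exactly $R^+$, and all other tiles lie directly above it. The last teeth face a slot showing $\triangleleft$, and their tooth $\triangleleft$ has no child type.*

*Proof.* Apply Lemma 3 to the letters of $u$ from west to east. Each next block lies directly north of the next slot, because the offset $g$ matches the spare cells. The region east of that block is still empty. The only cells filled over $R$ are notches of its north side, so the other three sides are unaffected.

When $u$ has been read, the floor is $R^+$. The block north of the slot showing $\triangleleft$ is ready in the current state of the machine. This proves (b).

In case (a), apply Lemma 3 once more. The north side of $R^+$ now shows $u'\square$. Its spare cells are in the right place because $\triangleright$ has not moved. The west side has gained a final $\triangleleft$ from the first block of the strip. The east side has gained an initial $\square$ from the last block. The next block is ready in state $S$, and its turned coordinates make the east side of $R^+$ the north side, beginning at $(0,-1)$. ∎

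### Proof of the theorem

For $N<200$, give each cell of a spanning tree of the square its own type. For $N\ge200$, put $k=\lceil\frac12\log\log N\rceil$ and write

$$N=36(k+T)+54+r,\qquad T\ge1,\quad 0\le r\le35.$$

Use the machine for $k$ and $T$, and the gadgets for $r$.

**The core.** Let $u=\triangleright\square^{2k+2}$. Let $R$ be the rectangle of width $18(2k+5)+r$ and height $18(2k+4)+r$ with northwest cell $(0,-1)$. Like a gadget, the core consists of a track, a floor and teeth, with one new tile type per cell.

The track starts at the seed $(17,-1,1)$. It goes clockwise around the boundary of $R$ to $(16,-1)$ and then steps to $(16,0)$. On the north, east, south and west sides it writes, respectively,

$$(\square u\triangleleft,\ \ u\triangleleft,\ \ \square u\triangleleft,\ \ u\square). \tag{2}$$

The floor is a spanning tree of $R\cup B$ whose root $(16,0,0)$ is the child of the last track cell. The teeth for $S$ grow up from the floor. The core has $O(k^2)$ types, and once grown it is in position (2).

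**The shape.** Apply Lemma 4 repeatedly. It adds strips on the north, east, south and west in turn.

```
 5 5 5 5 5 5
 4 1 1 1 1 2
 4 R R R R 2
 4 R R R R 2
 4 R R R R 2
 4 3 3 3 3 3
```

*Figure 2. The first five strips around the core (schematic).*

By (2) and Lemma 4(a), the first four strips read

$$\square u\triangleleft,\qquad \square u\triangleleft,\qquad \square\square u\triangleleft,\qquad \square u\square\triangleleft .$$

Each of these is a starting word for Lemma 2. By Lemma 4(a) again, the output of any strip is read four strips later, with $\triangleleft$ appended and $\square$ prepended. That word is exactly the input of the next pass. So each side runs its own copy of the machine.

By Lemma 2, the first stuck pass is the $T$-th on the north side. Let $\alpha$ be the assembly given by Lemma 4(b) at that point. It has $T$ strips on the north and $T-1$ on each other side. Its floor is a full rectangle with

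$$\text{width}=18(2k+5)+r+18(2T-2)=N,$$

$$\text{height}=18(2k+4)+r+18(2T-1)=N.$$

All other tiles lie above this floor in layer 1. After a translation, $\alpha$ has the required shape.

**Uniqueness.** We grew $\alpha$ as a chain of complete pieces: the core, followed by gadgets, each attached to a tooth of the previous piece. Within a piece, the whole track is ancestral to the floor and hence to the teeth. So every track tile of a piece is an ancestor of every tooth of that piece and of all later pieces.

Every tile other than a tooth has all its children in $\alpha$. In each set of six teeth, one faced a notch. That tooth either has its child in $\alpha$ or, in the last set, has no child type. The other five face track tiles of the same or an earlier piece, which are their ancestors. By Lemma 1, $\alpha$ is the only producible terminal assembly.

**The count.** By (1), the number of tile types is

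$$O\!\left(k^2+2^k+\frac{\log N}{k}\right)=O\!\left(\frac{\log N}{\log\log N}\right),$$

since $2^k\le2\sqrt{\log N}$ and $k\ge\frac12\log\log N$. ∎
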